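\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\G}{\mathcal{G}_{\otimes}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{E^{\otimes n}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Specht modules under the inverse Schur functor]
{A short proof of McDowell's theorem on Specht modules under the inverse Schur functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

McDowell determined when the inverse Schur functor sends a Specht module to the corresponding dual Weyl module.
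We give a short, self-contained proof of his classification over an arbitrary field.
Its hardest part is to show that the isomorphism fails in characteristic \(2\) for all partitions outside two families.
We do this by exhibiting a single linear functional, the indicator function of one column equivalence class of tableaux.
The argument also weakens the hypothesis on the dimension of the natural module, from a bound in terms of the size of the partition to a sharp bound in terms of its length.

\section{Introduction}

The purpose of this paper is to give a simpler proof of the two theorems below.
We fix a field \(K\), positive integers \(n\) and \(d\), and a partition \(\lambda\) of \(n\) with \(\ell\) nonzero parts.
We write \(E\) for the natural \(\GL_d(K)\)-module, \(S^\lambda\) for the Specht module, \(\nabla^\lambda(E)\) for the dual Weyl module, and
\[
  \G(U) = \T \otimes_{KS_n} U
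\]
for the inverse Schur functor.
A partition is \emph{\(2\)-regular} if its nonzero parts are distinct.

\begin{theorem}\label{thm:odd}
If the characteristic of \(K\) is not \(2\), then \(\G(S^\lambda) \cong \nabla^\lambda(E)\).
\end{theorem}

\begin{theorem}\label{thm:two}
Let \(K\) have characteristic \(2\).
Then \(\nabla^\lambda(E)\) is a quotient of \(\G(S^\lambda)\), and the quotient map is an isomorphism in each of the following cases:
\begin{enumerate}
  \item[(a)] \(\lambda\) is \(2\)-regular;
  \item[(b)] \(\lambda_1 = \lambda_2 \geq \lambda_3+2\) and \((\lambda_2,\lambda_3,\ldots)\) is \(2\)-regular.
\end{enumerate}
If neither case holds and \(d \geq \ell-2\), then \(\dim \G(S^\lambda) > \dim \nabla^\lambda(E)\).
\end{theorem}

These are Theorems 1.1 and 1.2 of McDowell \cite{McD}, except that his hypothesis in the final assertion is \(d \geq n-2\).
Since \(\ell \leq n\), the statement above contains his.
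The bound \(\ell-2\) cannot be replaced by \(\ell-3\) (Example~\ref{eg:sharp}).

Theorem~\ref{thm:odd} has several other proofs.
Characteristics other than \(2\) and \(3\) are treated in \cite{KN,HN}.
For \(K\) algebraically closed and \(d \geq n\), Geranios and Higgins \cite[Proposition 3.1]{GH} give a short deduction from the presentation of \(\nabla^\lambda(E)\) in \cite{ABW} and a dimension count for homomorphisms between signed and unsigned permutation modules.
Theorem~\ref{thm:odd} and case (a) of Theorem~\ref{thm:two} are also dual to James's semistandard basis theorem for homomorphisms from Specht modules to permutation modules \cite[Theorem 13.13]{James}.
None of these covers case (b) or the final assertion of Theorem~\ref{thm:two}, for which the only earlier proof we know is McDowell's.

We keep McDowell's starting point: the isomorphism holds exactly when the column and Garnir relations kill every tableau with a repeated entry in a column.
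To show that some such tableau survives, he constructs a spanning set of basic and supplementary skew snake relations by lifting to a larger alphabet, orders the tableaux, and analyses leading terms for two families of partitions \cite[\S5]{McD}.
The new step here replaces all of this by one count (Lemma~\ref{lem:survive}): we find a column equivalence class to which an even number of the terms of every Garnir relation belong.
The idea of placing a single entry throughout three consecutive rows is taken from McDowell's test tableaux.
The parity argument is akin to his treatment of \(d=1\) \cite[\S6.5]{McD} and to James's criterion for a Specht module to have a trivial submodule \cite[Theorem 24.4]{James}.
Our proof that the tableaux are killed in cases (a) and (b) is McDowell's induction \cite[\S5.2]{McD}, reorganised by column length.

In \S\ref{sec:defs} we set up notation.
In \S\ref{sec:quotient} we prove the classical straightening results that we need, and deduce Theorem~\ref{thm:odd}.
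The two lemmas in characteristic \(2\) are in \S\ref{sec:comb}, and \S\ref{sec:two} derives Theorem~\ref{thm:two} from them.
No result from the literature is assumed.

\section{Polytabloids and Garnir relations}\label{sec:defs}

This section defines the modules to be compared and the relations that describe them.

\subsection{The Specht and dual Weyl modules}

Let \([\lambda]\) be the Young diagram of \(\lambda\).
Its box in row \(i\) and column \(j\) is \((i,j)\), and column \(j\) has length \(\lambda'_j\).
We take \(S_n\) to be the group of permutations of \([\lambda]\), composed as functions.
Let \(R\) be the subgroup preserving every row and \(C\) the subgroup preserving every column.
For \(Z \subseteq [\lambda]\), let \(S_Z\) be the subgroup fixing all boxes outside \(Z\).

The Specht module is \(S^\lambda = KS_n e_\lambda\), where
\[
  e_\lambda = \sum_{\sigma \in C} \sgn(\sigma)\, \sigma R
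\]
lies in the permutation module on the left cosets of \(R\).

A \emph{tableau} is a function \(t \colon [\lambda] \to \{1,\ldots,d\}\).
It is \emph{semistandard} if its entries increase weakly along rows and strictly down columns, and \emph{degenerate} if some column has a repeated entry.
Indexing the tensor factors by boxes, we regard the tableaux as a basis of \(\T\).
The right action of \(S_n\) is then \(t\sigma = t \circ \sigma\), and it commutes with the action of \(\GL_d(K)\).

The module \(\Sym^\lambda E = \bigotimes_i \Sym^{\lambda_i} E\) has as a basis the row equivalence classes \(\{t\} = tR\).
The dual Weyl module \(\nabla^\lambda(E)\) is the image of the linear map
\[
  \e \colon \T \to \Sym^\lambda E, \qquad \e(t) = \sum_{\sigma \in C} \sgn(\sigma) \{t\sigma\}.
\]
The pairing \((t,\sigma R) \mapsto \{t\sigma\}\) is \(KS_n\)-balanced and \(\GL_d(K)\)-equivariant.
It therefore induces a surjection of \(\GL_d(K)\)-modules
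\[
  \pi \colon \G(S^\lambda) \twoheadrightarrow \nabla^\lambda(E), \qquad t \otimes e_\lambda \mapsto \e(t).
\]

\subsection{The relations}

\begin{definition}
A \emph{Garnir pair} \((A,B)\) consists of a subset \(A\) of a column \(j\) and a subset \(B\) of a different column \(k\) such that
\[
  |A| + |B| > \lambda'_j \geq \lambda'_k .
\]
For each \(X \subseteq A \cup B\) with \(|X| = |A|\), fix \(\tau_X \in S_{A \cup B}\) with \(\tau_X(A) = X\), taking \(\tau_A = 1\).
The \emph{Garnir element} of the pair is \(g_{A,B} = \sum_X \sgn(\tau_X)\tau_X\).
\end{definition}

The \(\tau_X\) are representatives for the left cosets of \(S_A \times S_B\) in \(S_{A \cup B}\).
The tableau \(t\tau_X\) is obtained from \(t\) by moving the entries in \(X\) to \(A\), and the other entries in \(A \cup B\) to \(B\).

Let \(I\) be the left ideal of \(KS_n\) generated by the Garnir elements and the elements \(\sigma - \sgn(\sigma)\) for \(\sigma \in C\).
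Put \(J = \T I\).
Congruence modulo \(J\), written \(\equiv\), is thus generated linearly by the relations
\begin{align}
  t\sigma &\equiv \sgn(\sigma)\, t && \text{for \(\sigma \in C\),} \label{eq:col} \\
  \textstyle\sum_X \sgn(\tau_X)\, t\tau_X &\equiv 0 && \text{for \((A,B)\) a Garnir pair,} \label{eq:gar}
\end{align}
where \(t\) ranges over all tableaux.
Let \(D \subseteq \T\) be the span of the degenerate tableaux.

\section{The image of the Specht module as a quotient of tensor space}\label{sec:quotient}

In this section we identify \(\pi\) with the quotient map \(\T/J \to \T/(J+D)\).
The first two results are classical (compare \cite[\S\S7--8]{James} and \cite[\S8.1]{Fulton}), and the third is a form of the criterion in \cite[\S4.2]{McD}.
We include the proofs for completeness.

\begin{lemma}\label{lem:garnir}
We have \(Ie_\lambda = 0\).
\end{lemma}

\begin{proof}
Clearly \(\sigma e_\lambda = \sgn(\sigma)e_\lambda\) for \(\sigma \in C\).
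It suffices to prove \(g_{A,B}e_\lambda = 0\) over \(\mathbb{Z}\).
Let \(N = \sum_{\rho \in S_{A \cup B}} \sgn(\rho)\rho\), so that \(Ne_\lambda = |A|!\,|B|!\; g_{A,B}e_\lambda\).
For \(\sigma \in C\), the set \(\sigma^{-1}(A \cup B)\) has more than \(\lambda'_j\) boxes, all in the first \(\lambda'_j\) rows, so two of them share a row.
Hence a transposition in \(S_{A \cup B}\) fixes the coset \(\sigma R\), and \(N\) annihilates this coset.
Thus \(Ne_\lambda = 0\), and we may cancel \(|A|!\,|B|!\).
\end{proof}

\begin{proposition}\label{prop:straighten}
The kernel of \(\e\) is \(J + D\).
\end{proposition}

\begin{proof}
Since \(\e(t) = \pi(t \otimes e_\lambda)\), Lemma~\ref{lem:garnir} gives \(\e(J) = 0\).
A degenerate tableau \(t\) is fixed by a transposition \(\rho \in C\), so the terms of \(\e(t)\) indexed by \(\sigma\) and \(\rho\sigma\) cancel.
Thus \(\e(D) = 0\).
It remains to show that the semistandard tableaux span \(\T\) modulo \(J+D\), and that their images under \(\e\) are linearly independent.

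For spanning, we use downward induction on \(w(t) = \sum_{(i,j)} j\, t(i,j)\).
Discarding degenerate tableaux and using \eqref{eq:col}, we may assume that \(t\) increases strictly down columns.
If \(t\) is not semistandard, then \(t(i,j) > t(i,j+1)\) for some \(i,j\).
Let \(A\) consist of \((i,j)\) and the boxes below it, and let \(B\) consist of \((i,j+1)\) and the boxes above it.
This is a Garnir pair, and every entry in \(A\) exceeds every entry in \(B\).
So \(w(t\tau_X) > w(t)\) for \(X \neq A\), and \eqref{eq:gar} completes the induction.

For independence, note that \(h(t) = \sum_{(i,j)} i\, t(i,j)\) depends only on \(\{t\}\).
If \(s\) is semistandard and \(1 \neq \sigma \in C\), then \(h(s\sigma) < h(s)\) by the rearrangement inequality.
In a nontrivial linear combination of the \(\e(s)\), choose \(s\) with nonzero coefficient and \(h(s)\) maximal.
Distinct semistandard tableaux have distinct row classes, so \(\{s\}\) occurs exactly once in the expansion, and the combination is nonzero.
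\end{proof}

\begin{proposition}\label{prop:criterion}
The map \(t \mapsto t \otimes e_\lambda\) induces an isomorphism \(\T/J \cong \G(S^\lambda)\).
Consequently, \(\pi\) is an isomorphism if and only if every degenerate tableau lies in \(J\).
\end{proposition}

\begin{proof}
We claim that \(I\) is the full annihilator of \(e_\lambda\).
This claim does not involve \(d\), so to prove it we may take \(d = n\) and fix a bijective tableau \(u\).
If \(x \in KS_n\) and \(xe_\lambda = 0\), then \(\e(ux) = \pi(u \otimes xe_\lambda) = 0\), so \(ux \in J + D\).
The projection \(\T \to uKS_n\) that kills the non-bijective tableaux commutes with \(S_n\), so it sends \(J\) to \(uI\).
It also kills \(D\).
Hence \(ux \in uI\), and so \(x \in I\), as claimed.

For arbitrary \(d\) we now have \(\G(S^\lambda) \cong \T \otimes_{KS_n} (KS_n/I) \cong \T/J\).
By Proposition~\ref{prop:straighten}, the kernel of \(\pi\) corresponds to \((J+D)/J\).
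\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
A degenerate tableau \(t\) is fixed by a transposition in \(C\), so \(t \equiv -t\) by \eqref{eq:col}.
As \(2\) is invertible, \(t \in J\), and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Degenerate tableaux in characteristic 2}\label{sec:comb}

From now on \(K\) has characteristic \(2\), so the signs in \eqref{eq:col} and \eqref{eq:gar} disappear.
In this section we show that whether \(D \subseteq J\) is governed by the set
\[
  L = \{\lambda'_j \mid 1 \leq j < \lambda_1\}
\]
of lengths of the columns other than the last.

\subsection{When no length is missing}

\begin{lemma}\label{lem:vanish}
Let \(c \geq 2\), and suppose that \(\{2,\ldots,c\} \subseteq L\).
If a tableau \(t\) has a repeated entry in a column of length \(c\), then \(t \in J\).
\end{lemma}

\begin{proof}
We use induction on \(c\).
Let \(A = \{a,a'\}\) be two boxes of that column with equal entries.
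If \(c > 2\), let \(B\) be a whole column of length \(c-1\).
If \(c = 2\), let \(B\) be a single box in another column of length at most \(2\); such a column exists because \(2 \in L\).
In both cases \((A,B)\) is a Garnir pair.

In the relation \eqref{eq:gar}, the term \(X = A\) is \(t\).
For each \(b \in B\), the terms \(X = \{a,b\}\) and \(X = \{a',b\}\) have the same multiset of entries in each column, so they cancel by \eqref{eq:col}.
The remaining terms have \(X \subseteq B\), which requires \(c > 2\).
They have a repeated entry in the column \(B\) of length \(c-1\), so they lie in \(J\) by induction.
Hence \(t \in J\).
\end{proof}

\subsection{When a length is missing}

\begin{lemma}\label{lem:survive}
Suppose that \(\{2,\ldots,\ell\} \not\subseteq L\) and \(d \geq \ell-2\).
Then some degenerate tableau does not lie in \(J\).
\end{lemma}

\begin{proof}
Let \(r\) be the least element of \(\{2,\ldots,\ell\} \setminus L\).
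Let \(s\) be the tableau which is constant along each row, and whose rows, from the top, have entries given by the first \(\ell\) terms of
\[
  1,\ 2,\ \ldots,\ r-2,\ \underbrace{r-1,\ r-1,\ r-1}_{\text{rows } r-1,\ r,\ r+1},\ r,\ r+1,\ \ldots .
\]
If \(r < \ell\), this uses \(\ell-2\) different entries.
If \(r = \ell\), then \(\lambda\) is a single column, so \(r = 2\) and only one entry is used.
Thus \(s\) exists, and its first column has a repeated entry.

Define a linear functional \(f \colon \T \to K\) on tableaux by
\[
  f(t) = \begin{cases} 1 & \text{if } t \in sC, \\ 0 & \text{otherwise.} \end{cases}
\]
We show that \(f(J) = 0\), which gives \(s \notin J\).
Plainly \(f\) respects \eqref{eq:col}.
So let \(t\) be any tableau and \((A,B)\) a Garnir pair in columns \(j\) and \(k\).
We must show that the number of sets \(X\) with \(t\tau_X \in sC\) is even.

We may assume that there is such a set, say \(Y\).
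For each value \(v\), let \(a_v\) and \(b_v\) be the multiplicities of \(v\) in \(t\tau_Y\) on \(A\) and on \(B\) respectively.
Then \(t\) has the entry \(v\) in \(a_v+b_v\) boxes of \(A \cup B\).
All the \(t\tau_X\) agree outside \(A \cup B\), so \(t\tau_X \in sC\) if and only if, for every \(v\), the set \(X\) contains exactly \(a_v\) of these boxes.
The number in question is therefore
\begin{equation}\label{eq:count}
  \prod_v \binom{a_v+b_v}{a_v}.
\end{equation}

Let \(m_v\) be the multiplicity of \(v\) in column \(j\) of \(s\).
Since \(\lambda'_k \leq \lambda'_j\), column \(k\) of \(s\) is an initial segment of column \(j\).
Hence \(a_v, b_v \leq m_v\).
On the other hand, \(\sum_v (a_v+b_v) = |A|+|B| > \lambda'_j = \sum_v m_v\).
So for some \(v\) we have
\[
  a_v \leq m_v, \qquad b_v \leq m_v, \qquad a_v + b_v > m_v ,
\]
and in particular \(m_v > 0\).

Now \(\lambda'_j \in L\), because if \(j\) is the last column then column \(k\) has the same length.
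Thus \(\lambda'_j \neq r\), and so \(m_v\) is \(1\) or \(3\).
The factor of \eqref{eq:count} indexed by \(v\) is then one of
\[
  \tbinom21 = 2, \quad \tbinom41 = \tbinom43 = 4, \quad \tbinom42 = 6, \quad \tbinom52 = \tbinom53 = 10, \quad \tbinom63 = 20,
\]
all of which are even.
\end{proof}

\section{The classification in characteristic 2}\label{sec:two}

\subsection{Proof of the second theorem}

It remains to translate the condition on \(L\) into one on the parts of \(\lambda\).

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The quotient map is \(\pi\).
By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:vanish}, it is an isomorphism if
\begin{equation}\label{eq:condition}
  \{2,\ldots,\ell\} \subseteq L .
\end{equation}
If \eqref{eq:condition} fails and \(d \geq \ell-2\), then \(\pi\) has nonzero kernel by Proposition~\ref{prop:criterion} and Lemma~\ref{lem:survive}.

Recall that there are \(\lambda_r - \lambda_{r+1}\) columns of length \(r\).
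If \(\lambda_1 > \lambda_2\), the last column has length \(1\).
Then \eqref{eq:condition} says that there is a column of each length \(2,\ldots,\ell\), which is (a).
If \(\lambda_1 = \lambda_2\), every column has length at least \(2\).
Then \eqref{eq:condition} says that there are at least two columns of length \(2\) and a column of each length \(3,\ldots,\ell\), which is (b).
\end{proof}

\subsection{Sharpness of the bound on \(d\)}

McDowell used the following partitions to show that some lower bound on \(d\) is needed \cite[\S6.2]{McD}.
They also show that our bound is the best possible in terms of \(\ell\).

\begin{example}\label{eg:sharp}
Let \(\lambda = (d+2,d+1,\ldots,2,1,1)\), so that \(d = \ell-3\).
The columns have lengths \(d+3,d+1,d,\ldots,1\).
Since \(d+2 \notin L\), neither (a) nor (b) holds.
However, every tableau has a repeated entry in its second column, which has length \(d+1\), and \(\{2,\ldots,d+1\} \subseteq L\).
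Lemma~\ref{lem:vanish} gives \(J = \T\).
Hence \(\G(S^\lambda)\) and \(\nabla^\lambda(E)\) are both zero, and \(\pi\) is an isomorphism.
\end{example}

\end{document}
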